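# Degrees of CM points on X₁(N) by Dedekind's argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Clark, Cook and Stankewicz on torsion points of prime order on CM elliptic curves. We show directly that two pairs (E,P) with the same CM order are conjugate over the CM field if and only if the marked points have the same annihilator. The degrees then follow by counting. The proof is modelled on Dedekind's proof that cyclotomic polynomials are irreducible. It uses no class field theory, neither main theorem of complex multiplication, no open image theorem and no density theorem.

## 1. Introduction

Let $\mathcal O$ be an order of discriminant $D$ in an imaginary quadratic field $K\subset\mathbb C$. Put $h=\#\operatorname{Pic}\mathcal O$ and $w=\#\mathcal O^\times$. An elliptic curve has *$\mathcal O$-CM* if its geometric endomorphism ring is $\mathcal O$. As in [CCS], a rational number $r$ *divides* $s$ if $s/r\in\mathbb Z$.

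The following statement contains Theorems 1, 2 and 3 of [CCS], in the numbering of the July 2009 version.

**Main Theorem.** *Let $N$ be an odd prime.*

1. *If $N\equiv1\pmod 3$, some elliptic curve with $j=0$ over a field of degree $(N-1)/3$ has a rational point of order $N$. For every $N$, a CM point on $X_1(N)$ has degree $d\ge (N-1)/3$. If $d<(N-1)/2$, then $d=(N-1)/3$ and $j=0$.*

2. *Suppose an $\mathcal O$-CM elliptic curve over a number field $F$ has a rational point of order $N$. Put $\delta=1$ if $K\subset F$, and $\delta=2$ otherwise. Then $[F:\mathbb Q]$ is divisible by*
$$2(N-1)\frac hw,\qquad (3-\delta)(N-1)\frac hw,\qquad (N^2-1)\frac hw$$
*according as $(\frac DN)=1,\ 0,\ -1$.*

3. *If $N$ splits in $K$, some $\mathcal O$-CM elliptic curve over a field of degree $2(N-1)h/w$ has a rational point of order $N$. If $N\nmid D$, the least degree of an $\mathcal O$-CM point on $X_1(N)$ is $2(N-1)h/w$ when $N$ splits in $K$, and $(N^2-1)h/w$ otherwise.*

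In [CCS] the lower bounds in parts 1 and 3 require $N$ to be sufficiently large. Part 2 is stated there only for maximal orders, and with $\delta$ in place of $2$ in the split case.

We deduce everything from one statement, in which $N$ need not be prime. A *pair* $x=(E,P)$ is an elliptic curve with a point, taken up to isomorphism. For a complex pair with $P$ of order $N$, let $\mathbb Q(x)$ be its field of moduli. This is the residue field of the corresponding point of $X_1(N)$. Put $\deg x=[\mathbb Q(x):\mathbb Q]$. We always let $\alpha\in\mathcal O$ act as the endomorphism that multiplies invariant differentials by $\alpha$.

**Theorem A.** *Let $x=(E,P)$ be a complex $\mathcal O$-CM pair with $P$ of order $N\ge3$, and let $I=\{\alpha\in\mathcal O:\alpha P=0\}$. The conjugates of $x$ over $K$ are exactly the $\mathcal O$-CM pairs with annihilator $I$. Their number is*
$$m=h\cdot\big[(\mathcal O/I)^\times:\text{image of }\mathcal O^\times\big].$$
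*If $I=\bar I$, then $\deg x=m$ and $K\not\subset\mathbb Q(x)$. If $I\ne\bar I$, then $\deg x=2m$ and $K\subset\mathbb Q(x)$.*

### Previous work

The results of [CCS] refine bounds of Silverberg [Sb] and Prasad–Yogananda [PY]. The original proof uses those bounds, both main theorems of complex multiplication, Serre's open image theorem for CM curves, and a decomposition of Mordell–Weil groups under twisting.

More is now known. After work of Bourdon, Clark and Stankewicz [BCS], Bourdon and Clark [BC1, BC2] found the least degree of an $\mathcal O$-CM point on $X_1(N)$ for all $\mathcal O$ and $N$. Clark [Cl] and Clark–Saia [CS] found all the degrees, using isogeny volcanoes. The growth of the least degree is studied in [CGPS].

The most direct published route to the Main Theorem that I know is that of [BC1, BC2]. It has four stages.

1. The main theorems of complex multiplication identify the fields generated by $j$ and the Weber function with ring and ray class fields. Class field theory gives their degrees.
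2. For arbitrary orders, one proves that Galois surjects onto $(\mathcal O/N\mathcal O)^\times$ modulo units. Stevenhagen [St] does this by Shimura reciprocity. Bourdon and Clark use an isogeny to the maximal order, a theorem of Parish and a computation with class fields.
3. One computes the orbits of this group and descends from $K$ to $\mathbb Q$.
4. One produces a model over the field of moduli.

### What is new

The contribution is the proof. The degrees themselves are known, and Theorem A can also be derived from Shimura reciprocity. Here the four stages above, including the theorems they quote, are replaced by three short lemmas. Three choices make this possible.

- **We compute only an orbit.** We therefore need no reciprocity map. We also need no prime in a prescribed ideal class, since it is enough to factor an ideal into primes. Finitely many bad primes can be discarded, so even the integrality of $j$ is unnecessary.
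- **We use Tate's normal form.** It gives coordinates for pairs in every characteristic. This removes Weber functions, twists and the special treatment of $j=0$ and $1728$.
- **We classify pairs by annihilator.** This treats all orders at once, and the descent to $\mathbb Q$ becomes the question whether $I=\bar I$.

The ingredients are classical. The congruence in Lemma 3 goes back to Kronecker, Hasse and Deuring. The survey [De] includes arguments that avoid general class field theory, built on the theory of modular functions. The auxiliary isogeny in Lemma 3 is the device used in [Si2, §II.4]. All three lemmas are proved below.

Sections 2–4 prove the Main Theorem. Section 5 deduces the remaining CM results of [CCS].

## 2. Background

Besides Weierstrass equations and the existence of Frobenius elements, we use three textbook facts.

**(L) Lattices** [Cox, §§7, 10]. The complex $\mathcal O$-CM curves are the $\mathbb C/\Lambda$ with $\Lambda$ an invertible fractional ideal. Their isomorphism classes correspond to the elements of the finite group $\operatorname{Pic}\mathcal O$. For an invertible ideal $\mathfrak a\subset\mathcal O$, the index $[\Lambda:\mathfrak a\Lambda]$ equals the norm $[\mathcal O:\mathfrak a]$. Every class contains an ideal of norm prime to any given positive integer. An ideal of norm prime to $D$ is invertible and is a product of prime ideals.

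**(R) Reduction** [Si2, II.2.2, II.4.4, §IV.6]. Homomorphisms between elliptic curves over $\overline{\mathbb Q}$ are defined over $\overline{\mathbb Q}$. Suppose $E$ and $E'$ have Weierstrass equations that are integral, with unit discriminant, at a finite place of $\overline{\mathbb Q}$. Then there is an additive, degree-preserving reduction map $\operatorname{Hom}(E,E')\to\operatorname{Hom}(\tilde E,\tilde E')$. It is compatible with composition, with reduction of points and with pullback of invariant differentials.

**(F) Inseparability** [Si1, II.2.12, II.4.2, III.4.10]. Over an algebraically closed field of characteristic $\ell$, an isogeny is inseparable if and only if it pulls invariant differentials back to zero. Its inseparable degree is a power of $\ell$, and its separable degree is the number of points in its kernel. A purely inseparable isogeny of degree $q$ is the $q$-power Frobenius followed by an isomorphism.

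None of these facts says anything about Galois conjugates of CM curves.

## 3. Proof of Theorem A

Call a nonsingular equation
$$Y^2+a_1XY+a_3Y=X^3+a_2X^2$$
*normal* if $(a_1,a_2,a_3)$ has one of the shapes $(a,b,b)$, $(1,0,b)$ or $(0,0,1)$. Nonsingularity forces $b\ne0$.

**Lemma 1 (Tate's normal form).** *Over an algebraically closed field, every pair $(E,P)$ with $2P\ne0$ is isomorphic to exactly one pair given by a normal equation and the point $(0,0)$.*

*Proof.* Move $P$ to $(0,0)$ in a Weierstrass equation, so that $a_6=0$. Since $-P=(0,-a_3)$, we have $a_3\neq0$. A substitution $Y\mapsto Y+sX$ then makes $a_4=0$.

Every isomorphism of Weierstrass equations has the form $(X,Y)\mapsto(u^2X+r,\ u^3Y+su^2X+t)$. Fixing $(0,0)$ forces $r=t=0$, and keeping $a_4=0$ forces $s=0$. So $(a_1,a_2,a_3)$ is unique up to replacement by $(ua_1,u^2a_2,u^3a_3)$.

If $a_2\ne0$, a unique $u$ makes $a_2=a_3$. If $a_2=0\neq a_1$, a unique $u$ makes $a_1=1$. If $a_1=a_2=0$, we can make $a_3=1$. ∎

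Write $a(x)=(a_1,a_2,a_3)$ for the normal coefficients of $x$. By uniqueness, $a(x^\sigma)=\sigma(a(x))$ for $\sigma\in\operatorname{Aut}\mathbb C$. Thus $a(x)$ generates $\mathbb Q(x)$. In particular, **$x$ has a model over $F\subset\mathbb C$, with $P$ rational, if and only if $F\supset\mathbb Q(x)$.**

Fix $N\geq3$, and let $S$ be the set of complex $\mathcal O$-CM pairs with $P$ of order $N$. By (L), $S$ is finite. If an endomorphism multiplies differentials by $\alpha$, its conjugate under $\sigma$ multiplies them by $\sigma(\alpha)$. Since $\sigma(\mathcal O)=\mathcal O$, the group $\operatorname{Aut}\mathbb C$ permutes $S$, and
$$\operatorname{Ann}(P^\sigma)=\sigma(\operatorname{Ann}P).\tag{1}$$
For $x\in S$, the entries of $a(x)$ have finitely many conjugates, so they are algebraic.

Let $\mathfrak a\subset\mathcal O$ be an invertible ideal of norm prime to $N$. For $x=(\mathbb C/\Lambda,z)\in S$, put
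$$\mathfrak a*x=(\mathbb C/\mathfrak a^{-1}\Lambda,\ z).$$
The projection $\mathbb C/\Lambda\to\mathbb C/\mathfrak a^{-1}\Lambda$ is $\mathcal O$-linear of degree prime to $N$, so it is an isomorphism on $N$-torsion. Hence $\mathfrak a*x$ lies in $S$ and has the same annihilator as $x$. We also have
$$(\mathfrak a\mathfrak b)*x=\mathfrak a*(\mathfrak b*x),\qquad (u\mathcal O)*(E,P)=(E,uP),\tag{2}$$
where the second identity comes from the isomorphism $z\mapsto uz$.

**Lemma 2.** *Let $E$ have $\mathcal O$-CM. Then $E[N]\cong\mathcal O/N\mathcal O$ as an $\mathcal O$-module. If $P\in E[N]$ has annihilator $I$, then the points with annihilator $I$ are exactly the distinct points $uP$ with $u\in(\mathcal O/I)^\times$.*

*Proof.* By (L) we may write $E=\mathbb C/\mathfrak a^{-1}$ with $\mathfrak a\subset\mathcal O$ of norm prime to $N$. The projection from $\mathbb C/\mathcal O$ identifies $E[N]$ with $R=\mathcal O/N\mathcal O$.

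Write $\mathcal O=\mathbb Z+\mathbb Z\tau$. For $r,s\in R$, let $\langle r,s\rangle\in\mathbb Z/N\mathbb Z$ be the coefficient of $\tau$ in $rs$. This pairing has determinant $-1$, so it is perfect. Since $\langle r,sP\rangle=\langle rP,s\rangle$, the annihilator of $P$ in $R$ is $(RP)^\perp$, which determines $RP$. So the points with annihilator $I$ are the generators of $RP\cong\mathcal O/I$. ∎

The next lemma is the analogue of Dedekind's step that $\zeta^\ell$ is conjugate to $\zeta$.

**Lemma 3.** *There is a positive multiple $M$ of $ND$ such that $\mathfrak a*x$ is conjugate to $x$ over $K$ for every $x\in S$ and every ideal $\mathfrak a\subset\mathcal O$ of norm prime to $M$.*

*Proof.* Since $S$ is finite, we can choose $M$ so that at every finite place of $\overline{\mathbb Q}$ not dividing $M$:

- the normal equations of the members of $S$ are integral, with unit discriminant;
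- the triples $a(x)$, for $x\in S$, have distinct reductions.

By (L) and (2), we may assume that $\mathfrak a$ is a prime ideal $\mathfrak l$. Let $\ell$ be its residue characteristic and $q$ its norm. Either $q=\ell$, or $\mathfrak l=\ell\mathcal O$ and $q=\ell^2$. Fix a place $v$ of $\overline{\mathbb Q}$ above $\mathfrak l$, and denote reduction at $v$ by a tilde. Put $x=(E,P)$ and $\mathfrak l*x=(E',P')$ in normal form. Let $\lambda:E\to E'$ be the projection, so that $\deg\lambda=q$ and $\lambda(P)=P'$.

*The isogeny $\tilde\lambda$ is inseparable.* By (L) there is an ideal $\mathfrak b\subset\mathcal O$ of norm prime to $\ell$ such that $\mathfrak l\mathfrak b=\alpha\mathcal O$ is principal. The map $z\mapsto\alpha z$ defines an isogeny $\mu:E'\to E$ of degree $[\mathcal O:\mathfrak b]$, and $\mu\lambda$ is the endomorphism $\alpha$. Since $\alpha\in\mathfrak l$, the composite $\tilde\mu\tilde\lambda$ kills invariant differentials. But $\tilde\mu$ is separable, because its degree is prime to $\ell$. So $\tilde\lambda$ is inseparable.

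*It is purely inseparable.* This is immediate if $q=\ell$. If $\mathfrak l=\ell\mathcal O$, the points of $\ker\tilde\lambda$ are the $\ell$-torsion points of $\tilde E$. They form a vector space over the field $\mathcal O/\ell\mathcal O$ of $q$ elements. By inseparability there are fewer than $q$ of them, so this space is zero.

By (F), the pair $(\tilde E',\tilde P')$ is isomorphic to the image of $(\tilde E,\tilde P)$ under the $q$-power Frobenius. Both of these pairs are in normal form. Lemma 1 therefore gives, entry by entry,
$$a(\mathfrak l*x)\equiv a(x)^q\pmod v.$$

Since $\ell\nmid D$, the residue field of $K$ at $v$ has $q$ elements. Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$ be a Frobenius element at $v$. Then also $a(x^\sigma)\equiv a(x)^q\pmod v$. The members $x^\sigma$ and $\mathfrak l*x$ of $S$ have the same reduction, so they are equal. ∎

**Proof of Theorem A.** By (1), conjugates of $x$ over $K$ have annihilator $I$.

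Conversely, let $x'=(E',P')$ have annihilator $I$. It lies in $S$, because $I\cap\mathbb Z=N\mathbb Z$. By (L) there is an ideal $\mathfrak a$ of norm prime to $M$ such that $\mathfrak a*x=(E',Q)$ for some point $Q$. This point has annihilator $I$. By Lemma 2, $P'=uQ$ for some $u\in\mathcal O$ invertible modulo $I$.

By the Chinese remainder theorem, we may change $u$ modulo $I$ so that $u\equiv1$ modulo each maximal ideal that contains $M$ but not $I$. Then $u$ is invertible modulo $M$, so $u\mathcal O$ has norm prime to $M$. By (2) we have $x'=(u\mathfrak a)*x$. By Lemma 3, $x'$ is conjugate to $x$ over $K$.

We now count. By Lemma 2, each of the $h$ curves carries $\#(\mathcal O/I)^\times$ points with annihilator $I$. Two points on one curve give the same pair exactly when they differ by an element of $\operatorname{Aut}E=\mathcal O^\times$. So there are $m$ pairs with annihilator $I$. Hence $[K(x):K]=m$ and $[K(x):\mathbb Q]=2m$.

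By (1), the conjugates of $x$ over $\mathbb Q$ are the pairs with annihilator $I$ or $\bar I$. Thus $\deg x=m$ if $I=\bar I$, and $\deg x=2m$ otherwise. Finally, $K\subset\mathbb Q(x)$ exactly when $\deg x=[K(x):\mathbb Q]=2m$. ∎

**Remark.** Taking $I=N\mathcal O$ shows that the $h$ values $j(E)$ are conjugate over $K$. So the irreducibility of the class polynomial, which [CCS] and [BC1] take as an input, is here a by-product.

## 4. Proof of the Main Theorem

Let $N$ be an odd prime. The ring $\mathcal O/N\mathcal O$ is $\mathbb F_N\times\mathbb F_N$, $\mathbb F_N[t]/(t^2)$ or $\mathbb F_{N^2}$, according as $(\frac DN)=1$, $0$ or $-1$.

A unit of this ring has annihilator $N\mathcal O$. A nonzero nonunit has as its annihilator an ideal $\mathfrak p$ of norm $N$. In the first case two such ideals occur, and conjugation interchanges them. In the second case one occurs, and conjugation fixes it. In the third case there is none.

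Suppose a unit $\zeta\ne1$ of $\mathcal O$ is congruent to $1$ modulo one of these annihilators $I$. Then $|\zeta-1|^2\in I\cap\mathbb Z=N\mathbb Z$. Since $|\zeta-1|^2\le4$, this forces $N=3$, $D=-3$ and $I=\mathfrak p$. Outside that case, $\mathcal O^\times$ injects into $(\mathcal O/I)^\times$.

Theorem A now gives the complete list of degrees of $\mathcal O$-CM points on $X_1(N)$.

| $(\frac DN)$ | $I=\mathfrak p$ | $I=N\mathcal O$ |
|:-:|:-:|:-:|
| $1$ | $2(N-1)h/w$ | $(N-1)^2h/w$ |
| $0$ | $(N-1)h/w$ | $N(N-1)h/w$ |
| $-1$ | none | $(N^2-1)h/w$ |

The only exception is $(N,D,I)=(3,-3,\mathfrak p)$, where the degree is $1$ instead of $1/3$. In all cases, including this one, **the first number in a row divides every degree in that row.**

*Part 2.* Embed $F$ in $\mathbb C$, and let $x$ be the given pair. Then $\mathbb Q(x)\subset F$, so $\deg x$ divides $[F:\mathbb Q]$. This proves the claim unless $N\mid D$ and $K\subset F$. In that case $I=\bar I$, so the subfield $K(x)$ of $F$ has degree $2\deg x$. This supplies the extra factor $2$.

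*Part 3.* If $N$ splits in $K$, then $(\frac DN)$ is $1$ or $0$, the latter when $N$ divides the conductor of $\mathcal O$. The exceptional case does not arise. So there is a pair $x$ with $I=\mathfrak p$, and it has a model over $K(x)$, which has degree $2m=2(N-1)h/w$. For $N\nmid D$, the least degrees are read from the table.

*Part 1.* The existence statement is part 3 with $D=-3$. The lower bounds are trivial for $N=3$, so let $N\ge5$.

- Every entry in the last column is at least $(N-1)^2/6\geq(N-1)/2$.
- If $N\mid D$, then $w=2$, so $(N-1)h/w\ge(N-1)/2$.
- The remaining entry $2(N-1)h/w$ is less than $(N-1)/2$ only if $w=6$. Then $D=-3$, $h=1$ and $j=0$, and the degree is $(N-1)/3$. ∎

## 5. The remaining CM results of [CCS]

Let $d_{\rm CM}(N)$ be the least degree of a CM point on $X_1(N)$, and let $h(D)$ be the class number of discriminant $D$. The corollaries below use the same analytic and geometric theorems as [CCS]. I claim no simplification of those inputs.

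**Corollary 1** ([CCS, Theorem 4]). *For primes $N\ge5$ and every $\varepsilon>0$,*
$$d_{\rm CM}(N)\ll_\varepsilon N^{1+1/(8\sqrt e)+\varepsilon}.$$
*Under GRH, $d_{\rm CM}(N)\ll N\log N\log\log N$.*

*Proof.* If $N\equiv1\pmod4$, take $D=-4$ in the table. Otherwise let $n$ be the least positive quadratic nonresidue modulo $N$, and take $D=-4n$. Then $(\frac DN)=1$. The table and the standard bound $h(D)\ll\sqrt{|D|}\log|D|$ give
$$d_{\rm CM}(N)\ll N\sqrt n\,\log(4n).$$
Burgess [Bu] proved $n\ll_\varepsilon N^{1/(4\sqrt e)+\varepsilon}$. Ankeny [An] proved $n\ll(\log N)^2$ under GRH. ∎

**Corollary 2** ([CCS, Theorem 5]). *For every $C>0$, we have $d_{\rm CM}(N)>CN$ on a set of primes of positive density.*

*Proof.* Only finitely many discriminants have $h(D)\le12C$, by Heilbronn's theorem [He] and the class number formula for orders [Cox, Theorem 7.24]. Let $B$ be the product of their absolute values. By Dirichlet's theorem, the odd primes $N\equiv-1\pmod B$ with $N>6C+1$ have positive density. Take such an $N$.

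For $D<0$, the character $(\frac D\cdot)$ is odd and has period $|D|$. So if $h(D)\le12C$, then $(\frac DN)=-1$, and the degree is at least $(N^2-1)/6>CN$. For every other $D$, each degree is at least $(N-1)h(D)/6>2C(N-1)\ge CN$. ∎

**Corollary 3** ([CCS, Theorem 6]). *For a CM elliptic curve over a field $F$ of degree $d\ge3$, the exponent of $E(F)_{\rm tors}$ is $O(d\log\log d)$. There is a sequence of examples with $d\to\infty$ and exponent $\gg d\sqrt{\log\log d}$.*

*Proof.* Let $P\in E(F)$ have order $N\ge3$ and annihilator $I$. The ring $\mathbb Z/N\mathbb Z$ embeds in $\mathcal O/I$, so Theorem A gives $\varphi(N)\le wm\le6d$. The upper bound follows from $\varphi(N)\gg N/\log\log N$.

For the examples, take $\mathcal O=\mathbb Z[i]$ and $T$ large. Let $N$ be the product of the primes $p\le T$ with $p\equiv1\pmod4$. Let $\pi$ be a product of Gaussian primes, one above each such $p$. The point $1/\pi\in\mathbb C/\mathcal O$ has order $N$ and annihilator $\pi\mathcal O$. By Theorem A, this pair has a model over a field of degree $d=\varphi(N)/2$.

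Mertens' theorem for progressions gives
$$N/\varphi(N)=\prod_{p\mid N}(1-1/p)^{-1}\gg\sqrt{\log T}.$$
Since $d\le T^T$, we have $\log\log d\le2\log T$, and the claim follows. ∎

Theorem 7 of [CCS] is a consequence of gonality bounds and does not involve CM. Its comparison with CM points gives the final assertion in the abstract of [CCS].

**Corollary 4.** *For every sufficiently large prime $N$, the curve $X_1(N)$ has only finitely many points of degree at most $d_{\rm CM}(N)$.*

*Proof.* Abramovich [Ab] showed that $X_1(N)$ has gonality at least $7(N^2-1)/1600$. Frey [Fr] showed that a curve over $\mathbb Q$ with a rational point and infinitely many points of degree at most $d$ has gonality at most $2d$. Since $X_1(N)$ has a rational cusp, it has only finitely many points of degree less than $7(N^2-1)/3200$. By Corollary 1, $d_{\rm CM}(N)=o(N^2)$. ∎
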